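\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Novikov structures and $\frac12$-derivations]
{Novikov structures and $\frac12$-derivations of 3-step nilpotent Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Burde, Dekimpe and Vercammen found a $3$-step nilpotent Lie algebra of dimension $13$
which has no Novikov structure. Their proof is an elimination in $2197$ unknowns.
We give a short proof, with every computation displayed, which is valid over any field of
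characteristic different from $2$. The same argument yields an example of dimension $10$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ denotes a field of characteristic different from $2$.

\begin{defi}
A {\it Novikov algebra} is a $k$-vector space $A$ with a bilinear product such that
\begin{align}
x\cdot (y\cdot z)-y\cdot (x\cdot z) & =(x\cdot y-y\cdot x)\cdot z, \label{lsa}\\
(x\cdot y)\cdot z & =(x\cdot z)\cdot y \label{nov}
\end{align}
for all $x,y,z\in A$. A {\it Novikov structure} on a Lie algebra $\Lg$ is such a product on
the vector space $\Lg$ for which
\begin{equation}\label{com}
x\cdot y-y\cdot x=[x,y].
\end{equation}
\end{defi}

We write $R(z)x=x\cdot z$ for the right multiplication by $z$, and
$\Lg^1=\Lg$, $\Lg^{i+1}=[\Lg,\Lg^i]$ for the lower central series. Angle brackets denote
the linear span.

Burde, Dekimpe and Vercammen \cite[Proposition 3.3]{BDV} gave the first $3$-step nilpotent
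Lie algebra without a Novikov structure, working in characteristic zero. We reprove their
result, for the same Lie algebra, as Proposition~\ref{main}. The idea is to study a
single right multiplication first, by means of the following notion of Filippov \cite{FIL}.

\begin{defi}
A linear map $D\colon \Lg\to\Lg$ is a {\it $\half$-derivation} of the Lie algebra $\Lg$ if
\[
2D[x,y]=[Dx,y]+[x,Dy]
\]
for all $x,y\in \Lg$.
\end{defi}

The $\half$-derivations form a vector space containing the identity.
Ferreira, Kaygorodov and Lopatkin \cite{FKL} find transposed Poisson structures by computing
this space and then imposing commutativity of the product. We borrow their strategy, with
\eqref{com} in place of commutativity. The references serve only to give credit: everything
we use is proved below.

\section{Right multiplications in Novikov algebras}

We need two general facts, and neither is new. The first identity occurs in \cite{BDV},
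within the proof of Lemma 2.3 there.

\begin{lem}\label{right}
For a Novikov structure on $\Lg$, each $R(z)$ is a $\half$-derivation:
\begin{equation}\label{half}
2\,[x,y]\cdot z=[x\cdot z,y]+[x,y\cdot z].
\end{equation}
\end{lem}

\begin{proof}
The right-hand side is
\[
\bigl((x\cdot z)\cdot y-(y\cdot z)\cdot x\bigr)+\bigl(x\cdot (y\cdot z)-y\cdot (x\cdot z)\bigr).
\]
The first summand equals $[x,y]\cdot z$ by \eqref{nov}, and so does the second by \eqref{lsa}.
\end{proof}

For the next identity in the setting of transposed Poisson algebras, see
\cite[Section 2.2]{BBGW}.

\begin{lem}\label{cyclic}
Every $\half$-derivation $D$ of a Lie algebra satisfies
\[
[Dx,[y,z]]+[Dy,[z,x]]+[Dz,[x,y]]=0.
\]
\end{lem}

\begin{proof}
Sum the equation
\[
4D[x,[y,z]]=2[Dx,[y,z]]+[x,[Dy,z]]+[x,[y,Dz]]
\]
over the cyclic permutations of $x,y,z$. By the Jacobi identity the left-hand side gives
zero, and the terms containing $Dx$ add up to
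\[
2[Dx,[y,z]]+[y,[z,Dx]]+[z,[Dx,y]]=[Dx,[y,z]].
\]
The terms containing $Dy$ or $Dz$ add up in the same way.
\end{proof}

\section{A 3-step nilpotent Lie algebra without Novikov structures}

Burde and Dekimpe \cite{BD} constructed Novikov structures on all $3$-step nilpotent Lie
algebras with at most three generators, and left the general case open. It was settled in
\cite{BDV} by the example below. The proof given there treats all $13^3$ structure constants
as unknowns. The theory of ideals and three large linear systems reduce their number to $58$,
after which a quadratic equation fails. The outcome of each elimination is reported, but
the eliminations are not displayed. We will need only the values of a $\half$-derivation on
the four generators, and only modulo $\Lg^3$.

\begin{ex}\label{example}
Let $\Lg$ be the Lie algebra of \cite[Proposition 3.3]{BDV}. It has a basis
$(x_1,\ldots ,x_{13})$. The table lists $[x_i,x_j]$ in row $x_i$ and column $x_j$, and
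the brackets of basis vectors not determined by it are zero.
\[
\begin{array}{c|cccc|cccc}
    & x_1  & x_2  & x_3 & x_4  & x_5     & x_6    & x_7        & x_8    \\ \hline
x_1 & 0    & x_5  & 0   & x_6  & 0       & x_{10} & x_{11}     & x_{12} \\
x_2 & -x_5 & 0    & x_7 & x_8  & x_{13}  & 0      & x_{13}     & 0      \\
x_3 & 0    & -x_7 & 0   & -x_5 & -x_{11} & 0      & 0          & x_9    \\
x_4 & -x_6 & -x_8 & x_5 & 0    & -x_{12} & x_9    & x_9+x_{13} & 0
\end{array}
\]
Here $\Lg^2=\langle x_5,\ldots ,x_{13}\rangle$ is abelian and
$\Lg^3=\langle x_9,\ldots ,x_{13}\rangle$ is central.
\end{ex}

\begin{lem}\label{scalar}
Every $\half$-derivation $D$ of $\Lg$ acts on $\Lg/\Lg^2$ as a scalar.
\end{lem}

\begin{proof}
By definition $D$ preserves $\Lg^2$. Lemma~\ref{cyclic}, applied to the four triples of
distinct generators, gives
\begin{align}
[Dx_1,x_5]+[Dx_3,x_6] & =0, \label{c1}\\
[Dx_1,x_7]+[Dx_3,x_5] & =0, \label{c2}\\
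[Dx_1,x_8]+[Dx_4,x_5] & =[Dx_2,x_6], \label{c3}\\
[Dx_2,x_5]+[Dx_3,x_8] & =[Dx_4,x_7]. \label{c4}
\end{align}
The five nonzero entries in the columns $x_5$ and $x_6$ are linearly independent. Hence
\[
[u,x_5]=[v,x_6]\quad\Longrightarrow\quad
u\in\langle x_1\rangle+\Lg^2,\quad v\in\langle x_2,x_3\rangle+\Lg^2 .
\]
By \eqref{c1} we have $Dx_1\in\langle x_1\rangle+\Lg^2$ and
$Dx_3\in\langle x_2,x_3\rangle+\Lg^2$. After subtracting a multiple of $\id$ from $D$ we may
assume that $Dx_1\in\Lg^2$. Then \eqref{c2} gives $Dx_3\in\langle x_1\rangle+\Lg^2$, so
$Dx_3\in\Lg^2$. Next, \eqref{c3} gives $Dx_4\equiv\mu x_1$ and $Dx_2\equiv\nu x_2+\rho x_3$
modulo $\Lg^2$, for some $\mu,\nu,\rho\in k$. Now \eqref{c4} reads
$\nu x_{13}-\rho x_{11}=\mu x_{11}$, so $\nu=0$ and $\rho=-\mu$. Therefore
\[
2Dx_8=[Dx_2,x_4]+[x_2,Dx_4]\equiv\mu x_5-\mu x_5=0 \pmod{\Lg^3},
\]
and
\[
0=2D[x_2,x_8]=[Dx_2,x_8]+[x_2,Dx_8]=-\mu x_9 .
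\]
Thus $\mu=0$, and $D$ maps all four generators into $\Lg^2$.
\end{proof}

\begin{lem}\label{shape}
Let $D$ be a $\half$-derivation of $\Lg$ with $D\Lg\subseteq\Lg^2$. Then $D\Lg^3=0$, and there
are $\alpha,\beta,\gamma\in k$ such that, modulo $\Lg^3$,
\begin{align*}
Dx_1 & \equiv \alpha x_5+\ast\, x_6, \\
Dx_2 & \equiv \ast\, x_5+\beta x_7-\gamma x_8, \\
Dx_3 & \equiv \gamma x_5-\alpha x_7, \\
Dx_4 & \equiv \beta x_5+\ast\, x_6+\ast\, x_7-\alpha x_8 .
\end{align*}
Each $\ast$ stands for an unspecified scalar.
\end{lem}

\begin{proof}
The definition gives $D\Lg^2\subseteq\Lg^3$, and then
$D\Lg^3\subseteq[\Lg^2,\Lg^2]+[\Lg,\Lg^3]=0$. Let $a_j,b_j,c_j,d_j$ be the coefficients of
$x_j$ in $Dx_1,Dx_2,Dx_3,Dx_4$ respectively. Applying $D$ to the relations $[x_1,x_3]=0$ and
$[x_1,x_2]+[x_3,x_4]=0$, we get
\begin{align}
[x_1,Dx_3] & =[x_3,Dx_1], \label{r1}\\
[x_1,Dx_2]+[x_3,Dx_4] & =[x_2,Dx_1]+[x_4,Dx_3]. \label{r2}
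\end{align}
By the table, \eqref{r1} reads
\[
c_6x_{10}+c_7x_{11}+c_8x_{12}=a_8x_9-a_5x_{11}.
\]
So $a_8=c_6=c_8=0$ and $c_7=-a_5$. With these values \eqref{r2} reads
\[
d_8x_9+b_6x_{10}+(b_7-d_5)x_{11}+b_8x_{12}=-a_5x_9-c_5x_{12}+a_7x_{13}.
\]
So $a_7=b_6=0$, $d_8=-a_5$, $d_5=b_7$ and $b_8=-c_5$. Put
$(\alpha,\beta,\gamma)=(a_5,b_7,c_5)$.
\end{proof}

\begin{prop}[Burde, Dekimpe, Vercammen]\label{main}
The $13$-dimensional $3$-step nilpotent Lie algebra $\Lg$ of Example~\ref{example} has no
Novikov structure.
\end{prop}

\begin{proof}
Suppose that it has one. By Lemmas~\ref{right} and~\ref{scalar}, each $R(y)$ acts on
$\Lg/\Lg^2$ as a scalar $\lambda(y)$. By \eqref{com} we have
$\lambda(y)x-\lambda(x)y\in\Lg^2$ for all $x,y$, and choosing
$x\notin\langle y\rangle+\Lg^2$ shows that $\lambda(y)=0$. So Lemma~\ref{shape} applies to
every $R(y)$. In particular $\Lg\cdot\Lg\subseteq\Lg^2$ and $\Lg^3\cdot\Lg=0$. Let
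$\alpha_i,\beta_i,\gamma_i$ be the parameters of $R(x_i)$.

Take the coefficient of $x_7$ in $x_2\cdot x_3-x_3\cdot x_2=x_7$, that of $x_8$ in
$x_2\cdot x_4-x_4\cdot x_2=x_8$, and that of $x_5$ in $x_4\cdot x_3-x_3\cdot x_4=x_5$.
This gives
\[
\beta_3+\alpha_2=1,\qquad \alpha_2-\gamma_4=1,\qquad \beta_3-\gamma_4=1,
\]
whence $\alpha_2=\half$. The products $x_1\cdot x_2$ and $x_2\cdot x_1$ differ by $x_5$. By
Lemma~\ref{shape} the former does not involve $x_7$ or $x_8$, and the latter does not involve
$x_6$. Hence
\begin{equation}\label{p12}
x_1\cdot x_2\equiv\half x_5,\qquad x_2\cdot x_1\equiv-\half x_5 \pmod{\Lg^3}.
\end{equation}

For every $y$, the element $R(x_1)y=R(y)x_1-[x_1,y]$ lies in
$\langle x_5,x_6\rangle+\Lg^3$. Thus $x_7$ and $x_8$ do not occur in the formulas of
Lemma~\ref{shape} for $D=R(x_1)$. This forces $\alpha_1=\beta_1=\gamma_1=0$, and
\begin{equation}\label{p1}
x_j\cdot x_1\in\langle x_6\rangle+\Lg^3\qquad (j=1,3,4).
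\end{equation}

Now put $H=\langle x_9,x_{10},x_{11},x_{12}\rangle$. The table shows that $H$ contains
$[x_1,\Lg^2]$, $[\Lg,x_6]$, and $[x_i,x_5]$ for $i\ne 2$. So \eqref{p12} and \eqref{p1} give
$[x_i,x_j\cdot x_1]\in H$ for all distinct $i,j\le 4$, and \eqref{half} then gives
$[x_i,x_j]\cdot x_1\in H$. Since these $[x_i,x_j]$ span $\Lg^2$ modulo $\Lg^3$, we obtain
$\Lg^2\cdot x_1\subseteq H$. In particular,
\[
(x_2\cdot x_2)\cdot x_1\in H.
\]
But \eqref{p12} and \eqref{half} also give
\begin{align*}
(x_2\cdot x_1)\cdot x_2=-\half\,[x_1,x_2]\cdot x_2
 & =\tfrac14[x_2,x_1\cdot x_2]-\tfrac14[x_1,x_2\cdot x_2] \\
 & \in\tfrac18x_{13}+H.
\end{align*}
As $x_{13}\notin H$, this contradicts \eqref{nov}.
\end{proof}

\begin{rem}
The elimination in \cite{BDV} also ends with the constant $\frac18$, found in the commutator
of $R(x_1)$ and $R(x_2)$. The proof above exhibits a matrix entry where it occurs.
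\end{rem}

\section{An example of dimension 10}

This section is not needed for Proposition~\ref{main}. It shows that the argument survives
when $x_6$, $x_9$ and $x_{10}$ are removed and two columns of the table are adjusted. We keep
the numbering of the other basis vectors.

\begin{prop}
Let $\Lh$ have the basis $(x_1,\ldots ,x_5,x_7,x_8,x_{11},x_{12},x_{13})$ and the brackets
\[
\begin{array}{c|cccc|ccc}
    & x_1  & x_2  & x_3 & x_4  & x_5     & x_7     & x_8    \\ \hline
x_1 & 0    & x_5  & 0   & 0    & 0       & x_{11}  & x_{12} \\
x_2 & -x_5 & 0    & x_7 & x_8  & x_{13}  & 0       & 0      \\
x_3 & 0    & -x_7 & 0   & -x_5 & -x_{11} & 0       & x_{13} \\
x_4 & 0    & -x_8 & x_5 & 0    & -x_{12} & 2x_{13} & 0
\end{array}
\]
with the remaining brackets zero. Then $\Lh$ is a $3$-step nilpotent Lie algebra of dimension
$10$ which has no Novikov structure.
\end{prop}

\begin{proof}
We read the formulas of the previous section with $x_6=x_9=x_{10}=0$. The Jacobi identity has
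to be checked only for triples of distinct elements among $x_1,\ldots ,x_4$. For these it
consists of \eqref{c1}--\eqref{c4} with $D=\id$, which hold by the table. We have
$\Lh^3=\langle x_{11},x_{12},x_{13}\rangle$ and $\Lh^4=0$.

We first prove Lemma~\ref{scalar} for $\Lh$. The centralizer of $x_5$ is
$\langle x_1\rangle+\Lh^2$, so by \eqref{c1} we may again assume that $Dx_1\in\Lh^2$. Then
\eqref{c2}, \eqref{c3} and \eqref{c4} give in turn
\[
Dx_3\equiv\nu x_1,\qquad Dx_4\equiv\mu x_1,\qquad
Dx_2\equiv\kappa x_1-\mu x_3+\nu x_4 \pmod{\Lh^2}
\]
for some $\kappa,\mu,\nu\in k$. Modulo $\Lh^3$ it follows that
$2Dx_7\equiv\nu x_5-\nu x_5=0$ and $2Dx_8\equiv\mu x_5-\mu x_5=0$. Hence
\[
0=2D[x_2,x_7]=\kappa x_{11}+2\nu x_{13},\qquad
0=2D[x_2,x_8]=\kappa x_{12}-\mu x_{13},
\]
so that $\kappa=\mu=\nu=0$.

Next we prove Lemma~\ref{shape} for $\Lh$, in the same notation. As before, $D\Lh^3=0$.
Applying $D$ to $[x_1,x_3]=0$ and $[x_1,x_4]=0$ gives
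\begin{align*}
c_7x_{11}+c_8x_{12} & =-a_5x_{11}+a_8x_{13},\\
d_7x_{11}+d_8x_{12} & =-a_5x_{12}+2a_7x_{13}.
\end{align*}
So $a_7=a_8=c_8=d_7=0$ and $c_7=d_8=-a_5$. The coefficients of $x_{11}$ and $x_{12}$ in
\eqref{r2} give $d_5=b_7$ and $b_8=-c_5$, as required.

Apart from these lemmas, the proof of Proposition~\ref{main} uses only the left half of the
table, the first row, and the columns $x_5$ and $x_6$. These are the same for $\Lh$ once
$x_6=x_9=x_{10}=0$. That proof therefore applies without change, with
$H=\langle x_{11},x_{12}\rangle$.
\end{proof}

We do not know whether $10$ is the smallest possible dimension.

\end{document}
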